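\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Space of initial conditions of the Sasano system of type $D^{(1)}_{2n+2}$ and monodromy preserving deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fuji, Inoue, Shinomiya and Suzuki obtained the Sasano system of type $D^{(1)}_{2n+2}$ from a Schlesinger system in generic position.
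We make this a global equivalence, for every $n$ and all values of the parameters.
We construct a complete space of initial conditions from $(2n+1)\binom{2n}{n}$ canonical charts $\C^{2n}$, with a polynomial Hamiltonian in each.
Its points correspond bijectively to the stable parabolic connections of spectral type $\{(n,n),(n,n),(2n-1,1),(1^{2n})\}$, and its flow is their monodromy preserving deformation.
\end{abstract}

\section{Introduction}

Sasano \cite{Sas1} introduced the following extension of $P_{\rm VI}$, which has affine Weyl group symmetry of type $D^{(1)}_{2n+2}$.
With $\delta=s(s-1)\,d/ds$ and $s\in S=\C\setminus\{0,1\}$, it reads
\begin{equation}\label{Sasano}\begin{split}
&\delta q_i=\frac{\partial H}{\partial p_i},\quad \delta p_i=-\frac{\partial H}{\partial q_i}\quad(i=1,\ldots,n),\\
&H=\sum_{i}H_i+\sum_{i<j}2(q_i-s)p_iq_j\{(q_j-1)p_j+\alpha_{2j}\}.
\end{split}\end{equation}
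Here
\[\begin{split}
H_i&=q_i(q_i-1)(q_i-s)p_i^2-(\kappa_{i,s}-1)q_i(q_i-1)p_i-\kappa_{i,1}q_i(q_i-s)p_i\\
&\quad-\kappa_{i,0}(q_i-1)(q_i-s)p_i+\alpha_{2i}(\alpha_{2i}+\kappa_{i,\infty})q_i,
\end{split}\]
\begin{equation}\label{kappa}\begin{aligned}
\kappa_{i,s}&=\alpha_1+\sum_{j<i}\alpha_{2j+1},&
\kappa_{i,1}&=\alpha_{2n+1}+\sum_{j>i}(\alpha_{2j-1}+2\alpha_{2j}),\\
\kappa_{i,\infty}&=\alpha_0+\sum_{j<i}(2\alpha_{2j}+\alpha_{2j+1}),&
\kappa_{i,0}&=\alpha_{2n+2}+\sum_{j>i}\alpha_{2j-1},
\end{aligned}\end{equation}
with $1\le j\le n$, and $\alpha_0+\alpha_1+2(\alpha_2+\cdots+\alpha_{2n})+\alpha_{2n+1}+\alpha_{2n+2}=1$.

Fuji and Suzuki \cite{FS} derived \eqref{Sasano} from a Drinfeld--Sokolov hierarchy.
Its relation to the Fuchsian systems of spectral type
\begin{equation}\label{type}
\{(n,n),(n,n),(2n-1,1),(1^{2n})\}
\end{equation}
is due to Sakai \cite{Sak} for $n=2$ and to Fuji, Inoue, Shinomiya and Suzuki \cite{FISS} for all $n$.
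The main theorem of \cite{FISS} says that certain ratios of minors, formed from a solution of the Schlesinger system, solve \eqref{Sasano}.
It assumes that the residues are diagonalizable, and it applies where the denominators do not vanish.

Much more is known for $n=1$.
Okamoto \cite{Ok} constructed the space of initial conditions, and Shioda and Takano \cite{ST} covered it by six canonical charts with polynomial Hamiltonians.
Inaba, Iwasaki and Saito \cite{IIS} identified it, for all parameters, with a moduli space of stable parabolic connections.

In higher order there are results of two kinds.
Sasano \cite{Sas1,Sas2} found additional polynomial charts; for $n=2$ there are seven, each containing a three-parameter family of meromorphic solutions.
On the side of connections, Inaba and Saito \cite{IS} constructed moduli spaces for any spectral type and proved the geometric Painlev\'e property on them, and Komyo \cite{Ko} gave Hamiltonians on affine open subsets in the case of full flags.
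To our knowledge, neither a complete atlas for \eqref{Sasano} nor its global identification with a moduli space has been given for any $n\ge2$.

In this article we give both, for all $n$ and with no condition on the parameters (Theorem \ref{main}).
The number of charts is $6,30,140,\ldots$ for $n=1,2,3,\ldots$.
Every solution of \eqref{Sasano}, including those at resonant parameters, comes from an explicit Lax matrix which is polynomial in $q_i,p_i$.
Outside an explicit set of hyperplanes in the parameter space, the solutions correspond bijectively to monodromy data (Theorem \ref{second}).

\begin{rem}
Our method is to transform the connection of rank $2n$ into a symmetric difference equation of rank two.
For $P_{\rm VI}$, the Mellin transformation was used by Arinkin and Borodin {\rm\cite{AB}}, and a symmetric difference Lax pair was found by Ormerod and Rains {\rm\cite{OR}}.
Rains {\rm\cite{R}} has a general theory of such transformations.
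We also use Cherednik's operator and connection {\rm\cite{C}} and Sklyanin's reflection bracket {\rm\cite{Sk}}.
The idea of making charts from products of elementary matrices is taken from the work of Krylov and Perunov {\rm\cite{KP}} on affine Grassmannian slices.
\end{rem}

\begin{rem}
In {\rm\cite{FISS}} the differences of exponents at the two points of type $(n,n)$ are $\pm\alpha_0$ and $\pm\alpha_1$.
We assign the exponents differently.
Thus our Lax matrix has the same spectral type, but it is not obtained by inverting the formulas of {\rm\cite{FISS}}, and we do not use those formulas.
\end{rem}

Section \ref{Sec:conn} introduces the connections.
Section \ref{Sec:Sas} states the theorems, constructs the charts, and derives \eqref{Sasano} from the difference equation.
Section \ref{Sec:Mellin} proves that the two linear problems are equivalent, and Section \ref{Sec:mon} treats the monodromy data.

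\section{Parabolic connections}\label{Sec:conn}

Define $m_1,\ldots,m_{2n},\xi_0,\xi_1$ by
\begin{equation}\label{par}\begin{split}
&\alpha_0=m_1+\tfrac12+\xi_0,\quad \alpha_1=m_1+\tfrac12-\xi_0,\quad \alpha_k=m_k-m_{k-1}\quad(2\le k\le 2n),\\
&\alpha_{2n+1}=-m_{2n}-(-1)^n\xi_1,\quad \alpha_{2n+2}=-m_{2n}+(-1)^n\xi_1,
\end{split}\end{equation}
and put $\eta_0=(\xi_1-\xi_0)/2$, $\eta_1=(\xi_1+\xi_0)/2$.
A {\it parabolic connection} is a bundle $\cV$ of rank $2n$ and degree $-n$ on the $x$-line $\PP^1$, with a logarithmic connection $\nabla$ having poles at $0,1,s,\infty$, and with the following subspaces.
\begin{enumerate}
\item For $j=0,1$, a subspace $l_j\subset\cV|_j$ of dimension $n$. The residue acts as $\frac12-\eta_j$ on $l_j$ and as $\eta_j$ on the quotient.
\item A hyperplane $l_s\subset\cV|_s$ on which the residue vanishes.
\item A full flag $0=F_0\subset\cdots\subset F_{2n}=\cV|_\infty$ preserved by the residue, which acts as $-m_k$ on $F_k/F_{k-1}$.
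\end{enumerate}
By the Fuchs relation, the remaining exponent at $s$ is $\theta=\sum_km_k$.
We call the connection {\it stable} if every nonzero invariant subbundle $\cV'$ satisfies
\begin{equation}\label{stab}
\deg\cV'+\tfrac12\dim(\cV'|_0\cap l_0)+\tfrac12\dim(\cV'|_1\cap l_1)\le0,
\end{equation}
with strict inequality when $\cV'|_s\subset l_s$.
Irreducible connections are stable.

We pass to the double cover $x=-(w-1)^2/4w$.
The points over $s$ are $\rho^{\pm1}$, where $\rho+\rho^{-1}=2-4s$.
Let $\cW$ be the sheaf of sections of the pull-back of $\cV$ which may have simple poles at $w=1,-1$, with polar parts in $l_0,l_1$.
Let $\cW^-\subset\cW$ consist of the sections with values in $l_s$ at $\rho^{\pm1}$.
Let $\sigma$ be the action of $w\mapsto1/w$ on sections, and put
\begin{equation}\label{Y}
D=\nabla_{w\partial_w},\quad Y=D+\phi\,\sigma,\quad \phi=\frac{2\xi_1-2\xi_0w}{1-w^2}.
\end{equation}
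The operator $Y$ acts on sections over open sets invariant under $w\mapsto1/w$.

Near a ramification point take a coordinate $\zeta$ with $\sigma\zeta=-\zeta$, and a frame $(e,e')$ of $\cV$ in which $e'$ spans $l_j$.
In the frame $(e,\zeta^{-1}e')$ of $\cW$ the residue is $2\eta_j\sigma$, which cancels the pole of $\phi\sigma$.
Conversely, $\cV$ is the sheaf of $\sigma$-invariant sections of $\cW$.
Hence a parabolic connection is the same as the following data.
\begin{itemize}
\item[(W1)] A bundle $\cW$ of rank $2n$ and degree $0$, an involution $\sigma$ over $w\mapsto1/w$ with trace zero on the fibers at $\pm1$, and a meromorphic connection $D$ with $\sigma D=-D\sigma$.
\item[(W2)] A $\sigma$-invariant subsheaf $\cW^-$ with $\cW/\cW^-\simeq\C_\rho\oplus\C_{1/\rho}$ and $Y\cW^-\subset\cW$.
\item[(W3)] A full flag $F_k\subset\cW|_\infty$ preserved by $D$, which acts as $m_k$ on $F_k/F_{k-1}$.
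\end{itemize}
The left-hand side of \eqref{stab} is half the degree of the corresponding subbundle of $\cW$.
So stability means that every nonzero subbundle $\cW'$ invariant under $D$ and $\sigma$ has $\deg\cW'\le0$, with $\deg\cW'<0$ if $\cW'\subset\cW^-$.

If $\cW$ is trivial, then $\cV\simeq\cO^n\oplus\cO(-1)^n$, and allowing a pole along $l_0$ makes it trivial.
In this case we have a Fuchsian system of the type \eqref{type}.

We recall the monodromy preserving deformation \cite{M}.
Keep the connection fixed on small discs around the poles, move the discs with the poles, and glue them to the flat bundle with the given monodromy.
This extends any parabolic connection uniquely to a flat family over the universal cover $\widetilde S$ of $S$, which is locally a product near each pole.
The extension depends holomorphically on the initial connection.
It preserves stability, since invariant subbundles correspond to subrepresentations and the terms of \eqref{stab} stay constant.

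\section{Sasano system}\label{Sec:Sas}

\begin{thm}\label{main}
For every $n\ge1$ and all values of the parameters, there is a smooth irreducible variety $\cE$ over $S$ with the following properties.
\begin{enumerate}
\item $\cE$ is covered by $(2n+1)\binom{2n}{n}$ Zariski open charts $\C^{2n}\times S$, one of which is the phase space of \eqref{Sasano}.
The changes of coordinates are canonical for each fixed $s$.
In every chart, \eqref{Sasano} is a Hamiltonian system whose Hamiltonian is a polynomial with coefficients regular on $S$.
\item The points of the fiber $\cE_s$ correspond bijectively to the isomorphism classes of stable parabolic connections, compatibly with holomorphic families.
Under this bijection, \eqref{Sasano} is the monodromy preserving deformation.
On the phase space, $\cW$ is trivial and $D$ is given by the formula \eqref{Lax} below, which is polynomial in $q_i,p_i$.
\item Every solution in $\cE$ continues holomorphically along every path in $S$.
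In particular, every solution of \eqref{Sasano} is meromorphic on $\widetilde S$.
\end{enumerate}
\end{thm}

The variety $\cE$ contains the space $\cE^\circ$ obtained by allowing $q_i=\infty$, with coordinates $1/q_i$ and $-q_i(q_ip_i+\alpha_{2i})$ there.
Put
\[
(\nu_0,\ldots,\nu_{2n+1})=(\xi_0+\tfrac12,m_1,\ldots,m_{2n},\xi_1).
\]

\begin{thm}\label{second}
\begin{enumerate}
\item Along every solution in $\cE$, the bundle $\cW$ is trivial outside a discrete subset of $\widetilde S$.
\item If $2\nu_i\notin\Z$ for all $i$, then every solution in $\cE$ meets $\cE^\circ$.
\item Suppose that $\nu_i\pm\nu_j\notin\Z$ for all $i\ne j$.
Then monodromy is a bijection from $\cE_s$ to the set of conjugacy classes of quadruples $(M_0,M_1,M_s,M_\infty)$ in $GL_{2n}(\C)$ with product $I$, such that $\operatorname{rank}(M_s-I)\le1$ and $M_0,M_1,M_\infty$ are diagonalizable with the eigenvalues $e^{-2\pi\sqrt{-1}\lambda}$, where $\lambda$ runs over the exponents.
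\end{enumerate}
\end{thm}

\subsection{Chains}

Put $c_0=-\frac12$, $c_1=0$ and
\begin{equation}\label{Sigma}
\Sigma_0=\begin{bmatrix}1&-2s\\0&-1\end{bmatrix},\quad
\Sigma_1=\begin{bmatrix}1&0\\2&-1\end{bmatrix},\quad
\Gamma=\frac14[\Sigma_0,\Sigma_1]=\begin{bmatrix}-s&s\\-1&s\end{bmatrix}.
\end{equation}
Up to conjugation, $(\Sigma_0,\Sigma_1)$ is the only pair of traceless involutions with $\tr\Sigma_0\Sigma_1=2-4s$.
For $s\in S$ they have no common eigenvector.

Consider rank two bundles $E_0\subset E_1\subset\cdots\subset E_{2n}$ on the $u$-line $\PP^1$, such that $\deg E_k=k$ and $E_k/E_{k-1}$ is supported at $u=m_k$.
Let $U$ be their common fiber at $\infty$.
Let $\Lambda_k$ be the $\C[u]$-module of sections of $E_k$ over $\C$, filtered by the degree: $\Lambda_k^d=H^0(E_k(d\infty))$.
The leading coefficient of an element $f$ of degree $d$ is $(u^{-d}f)(\infty)\in U$.

A {\it chain} is such a sequence together with $\C$-linear involutions $\sigma_0$ of $\Lambda_0$ and $\sigma_1$ of $\Lambda_{2n}$ which satisfy
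\begin{equation}\label{Hecke}
\sigma_j(u-c_j)+(u-c_j)\sigma_j=2\xi_j\quad(j=0,1).
\end{equation}
We require that $\sigma_j$ preserve the degree and that, in some basis of $U$, it act on leading coefficients in degree $d$ as $(-1)^d\Sigma_j$.
This basis is unique up to a scalar.
We define $\cE_s$ to be the set of isomorphism classes of chains.

The operators $\tau_j=(u-c_j)\sigma_j-\xi_j$ satisfy
\[
\tau_j(u-c_j)=-(u-c_j)\tau_j,\quad \tau_j^2=\xi_j^2-(u-c_j)^2.
\]
So $\tau_j$ and $\sigma_j$ extend to rational sections and to Laurent series at $\infty$.
The product $\tau_1\tau_0$ is the difference equation mentioned in the introduction.

We call $E_k$ {\it balanced} if $E_k\simeq\cO(k/2)^2$.
Otherwise it has a unique line subbundle of degree greater than $k/2$, whose generic fiber we call the {\it destabilizing line}.
The value at $\infty$ of a line subbundle is called its {\it direction}.

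\begin{lem}\label{bal}
Consecutive unbalanced bundles have the same destabilizing line.
If $E_0$ is unbalanced, its destabilizing line is invariant under $\tau_0$, and its direction is an eigenline of $\Sigma_0$.
The same holds for $E_{2n}$, $\tau_1$, $\Sigma_1$.
At least one $E_{2a}$ is balanced.
\end{lem}

\begin{proof}
The destabilizing subbundle of $E_{k-1}$ has degree at least $k/2$.
So it maps to zero in the quotient of $E_k$ by its destabilizing subbundle.
If $E_0$ is unbalanced, its destabilizing line is spanned by a one-dimensional space $\Lambda_0^d$, which $\sigma_0$ preserves; similarly for $E_{2n}$.
If no $E_k$ were balanced, $\Sigma_0$ and $\Sigma_1$ would therefore have a common eigenvector.
\end{proof}

When $E_{2i}$ is balanced, we identify $\Lambda_{2i}$ with $U[u]$ by identifying $\Lambda_{2i}^{-i}$ with $U$.
Let $\cE^\circ$ be the set where all $E_{2i}$ are balanced.
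There the inclusion $\Lambda_{2i-2}\subset\Lambda_{2i}$ is a matrix $u-X_i$.
Moreover $\Lambda_{2i-1}=\{f\mid f(m_{2i})\in\ell_i\}$, for a line $\ell_i$ containing the image of $X_i-m_{2i}$.
If $\ell_i$ is spanned by ${}^t(q_i,1)$, then
\begin{equation}\label{X}
X_i=m_{2i}+\begin{bmatrix}q_i\\1\end{bmatrix}\begin{bmatrix}p_i&-q_ip_i-\alpha_{2i}\end{bmatrix}
\end{equation}
for a unique $p_i$.
The involutions act on constant vectors as $\Sigma_0$ and $(-1)^n\Sigma_1$, and \eqref{Hecke} determines them uniquely from this.
Thus any $(q_i,p_i)\in\C^{2n}$ defines a chain.
This embeds the phase space in $\cE$, and $\cE^\circ$ is the space described before Theorem \ref{second}.

\subsection{Canonical coordinates}

We cut a chain at a balanced bundle and parametrize each half.
Fix $\xi,\mu_1,\mu_2,\ldots\in\C$ and put $\Sigma=\diag(1,-1)$.
Consider modules $\Lambda_0\subset\cdots\subset\Lambda_k=\C[u]^2$ with $\Lambda_j/\Lambda_{j-1}\simeq\C[u]/(u-\mu_j)$, and a $\C$-linear map $\tau$ of $\Lambda_0$ with
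\[
\tau u=-u\tau,\quad\tau^2=\xi^2-u^2,\quad\tau\equiv-\xi\pmod u.
\]
Write $\Lambda_0=P\,\C[u]^2$ with $\det P=\prod_j(u-\mu_j)$, and $\tau(Pf)=P(u)K(u)f(-u)$.
The polynomial matrix
\[
\cB(u)=P(u)K(u)\adj P(-u)
\]
is $\det P(-u)$ times the matrix of $\tau$ in the standard basis, so it does not depend on $P$.
For $\epsilon=\pm1$, let $Z_k^\epsilon$ be the set of these data with
\begin{equation}\label{lead}
\cB(u)=\epsilon u^{k+1}\Sigma^{k+1}+O(u^k).
\end{equation}
Then $\det K$ is quadratic with leading coefficient $-1$.
Since $K(0)=-\xi$ and $K(u)K(-u)=\xi^2-u^2$, we get $\det K=\xi^2-u^2$.
Hence $\adj\cB(u)=\cB(-u)$, and the same holds for every truncation of the data.
The set $Z_0^\epsilon$ is the single point $\cB=\epsilon u\Sigma-\xi$.

\begin{lem}\label{half}
The set $Z_k^\epsilon$ is covered by $2^k$ charts $\C^{2\lceil k/2\rceil}$, indexed by the words of length $k$ in the letters $1,2$.
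Any two charts meet, and the changes of coordinates are canonical.
\end{lem}

\begin{proof}
Put $\mu=\mu_k$ and write $\Lambda_{k-1}=\{f\mid f(\mu)\in\ell\}$.
The letter $1$ stands for the subset $\ell\ne\C e_2$, and the letter $2$ for $\ell\ne\C e_1$.
Exchanging $e_1$ and $e_2$ reduces the second case to the first.
So let $\ell$ be spanned by ${}^t(1,y)$.
Put $n_-(y)=I+yE_{21}$ and $n_+(z)=I+zE_{12}$.
For any $z$, the columns of
\[
G(y,z)=n_-(y)\diag(1,u-\mu)\,n_+(z)=\begin{bmatrix}1&z\\y&u-\mu+yz\end{bmatrix}
\]
form a basis of $\Lambda_{k-1}$.
Let $\cB'$ be the matrix of the truncated data in the basis $G(y,0)$.
Then
\[
\cB'=\begin{bmatrix}A(u)&B(u)\\C(u)&A(-u)\end{bmatrix},\quad
n_-(-y)\,\cB\,n_-(y)=\begin{bmatrix}-(u+\mu)A(u)&B(u)\\(\mu^2-u^2)C(u)&(u-\mu)A(-u)\end{bmatrix},
\]
where $B$ and $C$ are odd polynomials.

Let $k$ be odd.
Then \eqref{lead} is equivalent to
\[
A=-\epsilon u^k+O(u^{k-1}),\quad \deg B\le k,\quad \deg C\le k-2.
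\]
This says that $\cB'$ has degree $k$ and leading coefficient $-\epsilon\,n_+(z)\Sigma\,n_+(-z)$, where $z$ is defined by $B=2\epsilon zu^k+\cdots$.
Using the basis $G(y,z)$, we identify our subset with $Z_{k-1}^{-\epsilon}\times\C^2$.
The new coordinates are $y,z$.

Let $k$ be even.
Then \eqref{lead} is equivalent to
\[
A=-\epsilon u^k+O(u^{k-1}),\quad \deg B\le k-1,\quad C=2\epsilon yu^{k-1}+O(u^{k-3}).
\]
Using the basis $G(y,0)$, we identify our subset with $Z_{k-1}^{-\epsilon}$, on which $y$ is now a function.

Induction gives the charts.
The two subsets meet where $y\ne0$.
For odd $k$, $y$ is free.
For even $k$, it equals $\pm z$ on the locus $y'=0$ of a chart of $Z_{k-1}^{-\epsilon}$ with first letter $2$ and new coordinates $y',z$.
So $y$ is not identically zero, and by induction any two charts meet.

Give each chart the bracket $\{z,y\}=1$ on its pairs of coordinates.
Let $r(u)$ be the permutation matrix of $\C^2\otimes\C^2$ divided by $u$, and let the subscripts $1,2$ denote tensor factors with arguments $u,v$.
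The matrix $G(y,z)$ satisfies $\{G_1,G_2\}=[r(u-v),G_1G_2]$.
The matrix $\epsilon u\Sigma-\xi$, with zero bracket, satisfies
\begin{equation}\label{refl}
\{\cB_1,\cB_2\}=[r(u-v),\cB_1\cB_2]+\cB_1r(u+v)\cB_2-\cB_2r(u+v)\cB_1.
\end{equation}
We use the following fact \cite{Sk}, a consequence of the Leibniz rule: if $\cB$ satisfies \eqref{refl} and its entries Poisson commute with those of $G$, then $G(u)\cB(u)\adj G(-u)$ satisfies \eqref{refl}.
Thus \eqref{refl} passes from $k-1$ to $k$ when $k$ is odd.

When $k$ is even, first regard $y,z$ as free, so that the fact applies.
The lower left entry of the leading coefficient of the product is $\chi=2\epsilon y-C_{k-1}$, where $C_{k-1}$ is the coefficient of $u^{k-1}$ in $C$.
By \eqref{refl}, leading coefficients Poisson commute with all entries.
Our chart is the symplectic submanifold $z=\chi=0$, and the Dirac bracket of two functions commuting with $\chi$ is their original bracket.
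Hence \eqref{refl} holds in every chart.

For generic $\xi,\mu_j$, the line $\ell$ is the image of $\cB(\mu_k)$.
By induction the coordinates of each chart are then rational functions of the coefficients of $\cB$.
So the changes of coordinates preserve the bracket.
They depend regularly on $\xi,\mu_j$, and the assertion follows for all values.
\end{proof}

Extend each $\Lambda_j$ to a bundle $E_j$ on $\PP^1$ by using the standard basis of $\Lambda_k$ at $\infty$.

\begin{lem}\label{count}
The points of $Z_{2b}^\epsilon$ at which $E_0,E_2,\ldots,E_{2b-2}$ are all unbalanced are covered by $\binom{2b}{b}$ of the charts.
\end{lem}

\begin{proof}
Let $b\ge1$.
As in Lemma \ref{bal}, the bundles $E_0,\ldots,E_{2b-1}$ have a common $\tau$-invariant destabilizing line $\cL$.
For $E_{2b-1}$ it is spanned by a constant vector, which must be $e_1$ or $e_2$; say $e_1$.

Descending from $k=2b$, choose the letter $1$ if $\ell=\C e_1$ and the letter $2$ otherwise.
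Each change of basis is then upper triangular.
Indeed, in the first case $y=0$.
In the second case $\cB'$ is upper triangular because $\cL$ is invariant, and so $z=0$.
Hence $\cL$ is always spanned by the first basis vector, and the degree of its intersection with $E_k$ drops exactly at the letters $2$.

Since $\cL$ is destabilizing, every nonempty initial segment of the word has more $1$'s than $2$'s.
There are $\frac12\binom{2b}{b}$ such words, and the case of $e_2$ gives as many.
\end{proof}

Let $\cE^{(a)}$ be the set of chains with $E_{2a}$ balanced.
In the eigenbasis ${}^t(1,0),{}^t(s,1)$ of $\Sigma_0$, and with $u+\frac12$ in place of $u$, the data $(\Lambda_0\subset\cdots\subset\Lambda_{2a},\tau_0)$ form a point of $Z_{2a}^\pm$.
In an eigenbasis of $\Sigma_1$, the duals $\Lambda_{2n}^*\subset\cdots\subset\Lambda_{2a}^*$ form a point of $Z^\pm_{2n-2a}$, with $(\tau\varphi)(f)(u)=\varphi(\tau_1f)(-u)$.
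The signs depend only on $a$ and $n$.
Conversely, any such pair of points defines a chain.
Thus
\[
\cE^{(a)}=Z_{2a}^\pm\times Z_{2n-2a}^\pm\times S,
\]
and these sets cover $\cE$ by Lemma \ref{bal}.

In any algebraic or holomorphic family of chains, the members lying in a given chart form an open set, on which the coordinates are regular by construction.
So the charts glue.
The result is irreducible, because each $\cE^{(a)}$ is irreducible and contains $\cE^\circ$.

It is also separated.
An isomorphism between the generic members of two families over a discrete valuation ring can be rescaled so that it specializes to a nonzero morphism of chains.
A nonzero kernel would be a line invariant under $\tau_0$ and $\tau_1$, which is impossible.
So the specialization is injective, and it is an isomorphism by degrees.

Next take the word $2121\cdots21$.
The product of two consecutive changes of basis, at levels $2i$ and $2i-1$, is
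\[
n_+(-z)\diag(u-\mu_{2i},1)\,G(y,z)
=u-\mu_{2i}-\begin{bmatrix}-z\\1\end{bmatrix}\begin{bmatrix}-y&-yz-\mu_{2i}+\mu_{2i-1}\end{bmatrix}.
\]
Here the parameter $-z$ of the first factor is forced by \eqref{lead}.
Comparison with \eqref{X} shows that for $a=n$ this chart is the phase space, with $(q_i-s,p_i)=(-z,-y)$.

For any $a$, the same word in both halves puts each $X_i$, or its transpose, in the form \eqref{X} in a suitable basis.
Now $dp_i\wedge dq_i$ is the Kirillov form on the conjugacy class of $X_i$.
It is invariant under conjugation and changes sign under transposition.
So after we reverse the signs of the coordinates $y$ in the dual halves, all changes of coordinates on $\cE_s$ are canonical.

Finally, let $a$ be the largest index for which $E_{2a}$ is balanced, and apply Lemma \ref{count} to the dual half.
We find that $\cE$ is covered by
\[
\sum_{a=0}^n4^a\binom{2n-2a}{n-a}=(2n+1)\binom{2n}{n}
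\]
charts, including the phase space.

\subsection{Derivation of the Sasano system}

\begin{lem}\label{flow}
Consider a holomorphic family of chains parametrized by $s$, lying in the phase space with $p_1\cdots p_n\ne0$.
Suppose that an operator $\nabla_\delta$ on sections satisfies the Leibniz rule for $\delta$, preserves each $\Lambda_k$, commutes with $u,\sigma_0,\sigma_1$, and raises degrees by at most one.
Then $q_i,p_i$ satisfy \eqref{Sasano}.
\end{lem}

\begin{proof}
On $\Lambda_{2i}=U[u]$ write $\nabla_\delta=\delta-u\Gamma'-N_i$.
Compatibility with the inclusions $u-X_i$ shows that $\Gamma'$ does not depend on $i$ and that
\begin{equation}\label{bulk}
N_i-N_{i-1}=[\Gamma',X_i],\quad \delta X_i=N_iX_i-X_iN_{i-1}.
\end{equation}
Put $\xi_1'=(-1)^n\xi_1$.
Apply $[\nabla_\delta,\sigma_j]=0$ to constant vectors and use \eqref{Hecke}.
The terms linear in $u$ show that $\Gamma'$ anticommutes with $\Sigma_0$ and $\Sigma_1$, so $\Gamma'=g\Gamma$ for a scalar $g$.
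Since $\delta\Sigma_0=\Gamma-\Gamma\Sigma_0$, the constant terms give
\begin{equation}\label{bdry}
[N_0,\Sigma_0]=(g-1)\Gamma\Sigma_0+(1+2g\xi_0)\Gamma,\quad [N_n,\Sigma_1]=2g\xi_1'\Gamma.
\end{equation}

Define
\[\begin{split}
P_i&=\tfrac12\tr\Sigma_0X_i=(q_i-s)p_i+\tfrac12\alpha_{2i},\\
Q_i&=-\tfrac12\tr\Sigma_1X_i=q_i(q_i-1)p_i+\alpha_{2i}(q_i-\tfrac12),\\
R_i&=\tr\Gamma X_i=(q_i^2-2sq_i+s)p_i+\alpha_{2i}(q_i-s).
\end{split}\]
Then $[\Gamma,X_i]=-Q_i\Sigma_0-P_i\Sigma_1$.
Expand $N_i$ in the basis $I,\Sigma_0,\Sigma_1,\Gamma$.
By \eqref{bulk}, the coefficient $\gamma$ of $\Gamma$ does not depend on $i$.
The two equations \eqref{bdry} give $2\gamma=g-1$ and $\gamma=0$, so $g=1$.
They also give the coefficient of $\Sigma_1$ in $N_0$ and that of $\Sigma_0$ in $N_n$.
Up to a common scalar matrix, we obtain
\[
N_i=\Bigl(\frac{\xi_1'}2+\sum_{j>i}Q_j\Bigr)\Sigma_0-\Bigl(\frac{\xi_0}2+\frac14+\sum_{j\le i}P_j\Bigr)\Sigma_1.
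\]

Put $\bar m_i=\frac12\tr X_i=(m_{2i-1}+m_{2i})/2$.
By the Cayley--Hamilton theorem, \eqref{bulk} becomes
\[
\delta X_i=[\Omega_i,X_i],\quad \Omega_i=\tfrac12(N_{i-1}+N_i)+\bar m_i\Gamma.
\]
The matrix $\Omega_i$ is the gradient with respect to $X_i$ of
\[
\widetilde H=\sum_i\bigl\{P_iQ_i+\xi_1'P_i+(\xi_0+\tfrac12)Q_i+\bar m_iR_i\bigr\}+2\sum_{i<j}P_iQ_j.
\]
For a constant matrix $M$, the Hamiltonian $\tr MX_i$ generates the flow $[M,X_i]$ in the coordinates \eqref{X}.
Since $(q_i,p_i)\mapsto X_i$ is an immersion for $p_i\ne0$, the variables satisfy Hamilton's equations for $\widetilde H$.

Up to a function of $s$, $\widetilde H$ is the coupling term of \eqref{Sasano} plus the sum over $i$ of
\[
\{(q_i-s)p_i+b_i\}\,q_i\{(q_i-1)p_i+\alpha_{2i}\}+a_i(q_i-s)p_i+\bar m_iR_i,
\]
where
\[
a_i=\xi_1'-\frac{\alpha_{2i}}2-\sum_{j>i}\alpha_{2j},\quad
b_i=\xi_0+\frac12+\frac{\alpha_{2i}}2+\sum_{j<i}\alpha_{2j}.
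\]
Evaluate the coefficient of $p_i$ at $q_i=s,1,0$, and read off the term free of $p_i$.
Up to a function of $s$, we get $H_i$ with
\[\begin{aligned}
\kappa_{i,s}&=1-b_i+\bar m_i,&\kappa_{i,1}&=-\alpha_{2i}-a_i-\bar m_i,\\
\kappa_{i,0}&=a_i-\bar m_i,&\kappa_{i,\infty}&=b_i+\bar m_i-\alpha_{2i}.
\end{aligned}\]
By \eqref{par}, these are the values \eqref{kappa}.
\end{proof}

\section{Mellin transformation}\label{Sec:Mellin}

\begin{prop}\label{equiv}
For all values of the parameters, the isomorphism classes of stable parabolic connections correspond bijectively to those of chains.
Both directions are compatible with holomorphic families.
\end{prop}

\subsection{From connections to chains}

Start with stable data (W1)--(W3).
We enlarge $\cW$ to a sheaf $\cN$ on which $D$ acts at $\rho^{\pm1}$ as well.
Away from these points put $\cN=\cW$.
Near them, let $\cN$ be the quotient of $\cO\langle D\rangle\otimes_\cO\cW$ by the submodule generated by $D\otimes f-1\otimes Df$ for $f\in\cW^-$.
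Put
\[
\cN^{-2}=\cW^-,\quad \cN^{-1}=\cW,\quad \cN^{d+1}=\cN^d+D\cN^d\quad\text{near }\rho^{\pm1}.
\]
The symbol of the relations is the inclusion $\cW^-\subset\cW$.
Hence $\cW$ embeds in $\cN$, and for $d\ge-1$ we have the following property.
\begin{equation}\label{gr}\begin{split}
&\cN^d/\cN^{d-1}\simeq\C_\rho\oplus\C_{1/\rho},\ \text{and}\\
&D:\cN^d/\cN^{d-1}\to\cN^{d+1}/\cN^d\ \text{is bijective}.
\end{split}\end{equation}
Conversely, any filtered extension of $(\cW^-\subset\cW,D)$ with this property is isomorphic to $\cN$.

Let $\cN_k$ and $\cN_k^d$ be the subsheaves of sections whose value at $\infty$ lies in $F_k$.
Define
\[
\Lambda_k=H^0(\cN_k),\quad u=Y,\quad \sigma_1=\sigma,\quad \sigma_0=w^{-1}\sigma.
\]
Since $\phi(\infty)=0$, the operator $Y$ preserves $\cN_k$ and acts as $m_k$ on $\cN_k/\cN_{k-1}$.
The relations \eqref{Hecke} follow from
\[
\phi(w)+\phi(1/w)=2\xi_1,\quad w\phi(w)+w^{-1}\phi(1/w)=2\xi_0.
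\]

\begin{lem}\label{vanish}
The operator $Y$ has no eigenvector in $H^0(\cN)$, and $\cN^d$ is generated by global sections for large $d$.
\end{lem}

\begin{proof}
By \eqref{gr}, an eigenvector $f$ lies in $H^0(\cW^-)$.
The span of $f$ and $\sigma f$ is invariant under $Y$ and $\sigma$.
It generates a subsheaf of $\cW^-$ of nonnegative degree, whose saturation $\cW'$ in $\cW$ is invariant.
Either $\deg\cW'>0$, or $\deg\cW'=0$ and $\cW'\subset\cW^-$.
Both contradict stability.

Next let $\cW'$ be the subbundle of $\cW$ generically spanned by $H^0(\cN)$.
It is invariant.
The quotient of $\cN^d$ by the subsheaf generated by its global sections is a sum of line bundles of negative degree.
For large $d$, the bundle $\cW/\cW'$ is a subsheaf of full rank of this quotient.
If the quotient were nonzero, we would have $\deg\cW'>0$.
\end{proof}

It follows that $H^1(\cN_k^d)=0$ for all $k$ and large $d$.
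So $\Lambda_k^d=H^0(\cN_k^d)$ has dimension $k+2d+2$, and $\Lambda_k/\Lambda_{k-1}=F_k/F_{k-1}$.
For large $d$, define $E_k(d)$ as the cokernel of
\[
u-Y:\Lambda_k^{d-1}\otimes\cO(-1)\to\Lambda_k^d\otimes\cO,
\]
where $u$ now denotes the coordinate on $\PP^1$.
By Lemma \ref{vanish} this map is injective on every fiber.
So $E_k$ is a bundle of rank two and degree $k$.
By \eqref{gr}, its module of sections over $\C$ is $\Lambda_k$, with the given filtration in large degrees.

Its fiber at $\infty$ is $U=\C_\rho\oplus\C_{1/\rho}$.
Each $\sigma_j$ exchanges the two summands, and $\sigma_1\sigma_0=w$ has trace $2-4s$ on $U$.
Thus we have obtained a chain.

\subsection{From chains to connections}

Given a chain, let $\cN$ be the cokernel of the following map of sheaves on the $w$-line:
\begin{equation}\label{pencil}
\beta:\cO(-\infty)\otimes\Lambda_0\to\cO\otimes\Lambda_{2n},\quad
\beta(f)=w\otimes f-1\otimes\sigma_1\sigma_0f.
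\end{equation}
On the fiber at $w=\infty$ it is the inclusion, so it is injective as a map of sheaves.
Define
\begin{equation}\label{KZ}
\sigma(g\otimes f)=g(1/w)\otimes\sigma_1f,\quad
D(g\otimes f)=wg'\otimes f+g\otimes uf-\phi g\otimes\sigma_1f.
\end{equation}
From \eqref{Hecke} we get $\sigma D=-D\sigma$ and $u\sigma_1\sigma_0=\sigma_1\sigma_0(u+1)+2\xi_1\sigma_0-2\xi_0\sigma_1$.
Therefore
\[
\sigma\beta(f)=-w^{-1}\beta(\sigma_0f),\quad
D\beta(f)=\beta((u+1)f)+\frac{2\xi_1w-2\xi_0}{1-w^2}\,\beta(\sigma_0f),
\]
and $\sigma,D$ descend to $\cN$.
The operator $Y=D+\phi\sigma$ has no poles and acts as $u$ on $H^0(\cN)=\Lambda_{2n}$.
The fiber of $\cN$ at $\infty$ is $\Lambda_{2n}/\Lambda_0$, and we put $F_k=\Lambda_k/\Lambda_0$.

Let $T_d$ be the space of Laurent series sections at $u=\infty$ modulo those of degree at most $d$.
The map $\Lambda_k\to T_d$ has kernel $H^0(E_k(d))$ and cokernel $H^1(E_k(d))$.
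Let $\cQ_d$ be the cokernel of \eqref{pencil} with both modules replaced by $T_d$.
Each graded piece of $\cQ_d$ is the cokernel $\C_\rho\oplus\C_{1/\rho}$ of $w-\Sigma_1\Sigma_0$, and $D$ shifts these pieces bijectively.
Put
\[
\cN^d=\ker(\cN\to\cQ_d),\quad\cW=\cN^{-1},\quad\cW^-=\cN^{-2}.
\]

The bundle $E_{2n}$ contains some $E_{2a}\simeq\cO(a)^2$, so $H^1(E_{2n}(d))=0$ for $d\ge-1$.
For such $d$, the snake lemma shows that $\cN\to\cQ_d$ is surjective and gives the exact sequence
\begin{equation}\label{snake}\begin{split}
0\to\cO(-1)\otimes\Lambda_0^d\to\cO\otimes\Lambda_{2n}^d&\to\cN^d\\
&\to\cO(-1)\otimes H^1(E_0(d))\to0.
\end{split}\end{equation}

For $d=-1$, the first map is injective on every fiber.
Indeed, a nonzero $f\in\Lambda_0^{-1}$ lies in the destabilizing line of $E_0$, so its leading coefficient is an eigenvector of $\Sigma_0$.
If $\sigma_1\sigma_0f=wf$, that coefficient would be an eigenvector of $\Sigma_1$ too.
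Hence $\cW$ is locally free.
Since $\chi(E_0(-1))=0$ and $\dim\Lambda_{2n}^{-1}=2n$, it has rank $2n$ and degree $0$.

The quotient $\cW/\cW^-$ is a $\sigma$-invariant subsheaf of $\C_\rho\oplus\C_{1/\rho}$.
If it were zero, $Y$ would preserve the nonzero finite-dimensional subspace $H^0(\cW)$ of the free module $\Lambda_{2n}$, which is impossible.
This proves (W2) and \eqref{gr}, and (W3) is clear.

For large $d$, the resolution \eqref{snake} shows that the trace of $\sigma$ on the fiber at $w=\pm1$ is
\[
\tr(\sigma_1|\Lambda_{2n}^d)\pm\tr(\sigma_0|\Lambda_0^d).
\]
Compute each term on the graded pieces.
The two-dimensional pieces contribute zero.
The one-dimensional pieces contribute alternating signs, and their number is even because $\deg E_0$ and $\deg E_{2n}$ are even.
So both terms vanish, which proves (W1).

To check stability, let $\cW'\ne0$ be an invariant subbundle.
If $\cW'\subset\cW^-$, then $Y$ preserves $H^0(\cW')\subset\Lambda_{2n}$.
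So $H^0(\cW')=0$ and $\deg\cW'<0$.
Otherwise $\cW'$ maps onto $\cW/\cW^-$.
Let $\cN'\subset\cN$ consist of the sections lying generically in $\cW'$.
Then $\cN'\cap\cW=\cW'$, and $\cN'+\cW=\cN$ by \eqref{gr}.
So $\cW/\cW'=\cN/\cN'$ is generated by global sections, and $\deg\cW'\le0$.

\begin{proof}[Proof of Proposition \ref{equiv}]
Start with a chain.
The sheaf $\cN$ just constructed satisfies \eqref{gr}, so it is the sheaf attached to $\cW$ in the previous subsection.
By \eqref{snake}, its global sections give back the chain.

Start with a stable connection.
For large $d$, the globally generated sheaf $\cN^d$ has the standard resolution
\[
0\to\cO(-1)\otimes H^0(\cN^d(-1))\to\cO\otimes H^0(\cN^d)\to\cN^d\to0.
\]
Its first map is \eqref{pencil}, because $\sigma_1\sigma_0=w$.
The Leibniz rule gives \eqref{KZ}.
In both constructions the lower terms of the filtration are determined by $\cN^{d-1}=\{f\in\cN^d\mid Df\in\cN^d\}$ near $\rho^{\pm1}$.
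So we recover the connection.

In a holomorphic family, one large $d$ works locally on the base.
Both constructions then use only direct images with vanishing $H^1$, cokernels of maps injective on each member, and kernels of surjections of flat coherent sheaves.
These operations commute with base change.
\end{proof}

On the phase space the construction is explicit.
By \eqref{snake}, $\cW=\cO\otimes V$, where $V$ is the space of $f\in U[u]$ of degree less than $n$ in $u$.
Let $f_*$ be the coefficient of $u^{n-1}$ in $f$, and put
\[
L=(u-X_n)\cdots(u-X_1),\quad \Delta v=\sigma_1(L\Sigma_0v)-L\Sigma_1\Sigma_0v\in V\quad(v\in U).
\]
The relation $\beta(Lv)=0$ reads $L(w-\Sigma_1\Sigma_0)v=\Delta v$.
Hence
\begin{equation}\label{Lax}
Df=w\frac{df}{dw}+(uf-Lf_*)+\Delta(w-\Sigma_1\Sigma_0)^{-1}f_*-\phi\,\sigma_1f.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{equiv}, the monodromy preserving deformation defines a holomorphic map $\cE_{s_0}\times\widetilde S\to\cE$ which is bijective on fibers.
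Its velocity is a holomorphic vector field on $\cE$ lying over $\delta$, whose integral curves continue along every path in $S$.

Along such a curve, let $\nabla_\delta$ be the covariant derivative with respect to $s$ at fixed $w$.
It commutes with $D$, with $\sigma$ and with functions of $w$, and it preserves the flag.
Near $\rho$ the family is constant in the coordinate $w/\rho$, and in this trivialization
\begin{equation}\label{top}
\nabla_\delta=\delta-\frac{\delta\rho}{\rho}D.
\end{equation}
Near $1/\rho$ the same holds with the opposite sign.
So $\nabla_\delta$ acts on $\cN$ and raises the filtration by one.
By Lemma \ref{flow}, our vector field agrees with \eqref{Sasano} on a dense open set.

Being rational and holomorphic, the vector field is regular on $\cE$.
It preserves the symplectic form on the fibers, since \eqref{Sasano} does.
In each chart it therefore corresponds to a closed polynomial $1$-form, which is the differential of a polynomial.
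Together with Section \ref{Sec:Sas}, this proves 1 and 2 and the first statement of 3.
A solution of \eqref{Sasano} leaves the phase space only on a discrete subset of $\widetilde S$, and $q_i,p_i$ are rational functions on $\cE$.
So they are meromorphic along it.
\qed

\section{Monodromy data}\label{Sec:mon}

In this section we prove Theorem \ref{second}.

Suppose that some $E_{2i}$ is unbalanced along a whole solution.
Work on a disc where its splitting type is constant.
The degrees of its two summands differ by at least two, while $\nabla_\delta$ raises degrees by at most one.
So the destabilizing line $\cL$ is invariant under $\nabla_\delta$.
By \eqref{top}, its direction is $\C_\rho$ or $\C_{1/\rho}$.
Each $\Sigma_j$ exchanges these two lines, so Lemma \ref{bal} excludes $i=0$.
Thus $E_0$ is balanced outside a discrete set, and statement 1 follows from \eqref{snake}.

For statement 2, a solution which misses $\cE^\circ$ has such a line $\cL$.
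The lines $\tau_0\cL$ and $\tau_1\cL$ are also invariant under $\nabla_\delta$.
They have the same direction, which differs from that of $\cL$.
If they were distinct, the determinant $W\ne0$ of two generators would satisfy
\[
\delta W/W=\pm2(\delta\rho/\rho)u+O(1)\quad(u\to\infty).
\]
This is impossible for a function rational in $u$.
So $\tau_0\cL=\tau_1\cL=\cL'$, where $\cL'\ne\cL$.

By hypothesis, none of $m_k,\xi_0,\xi_1$ lies in $\frac12\Z$.
So at the points of $\frac12\Z$ the bundles $E_k$ agree and $\tau_0,\tau_1$ are invertible.
The finite set of these points at which $\cL$ and $\cL'$ have the same fiber is then invariant under $u\mapsto-u$ and $u\mapsto-1-u$.
Hence it is empty.
But $\tau_1$ acts as the nonzero scalar $-\xi_1$ on the fiber at $u=0$, so $0$ belongs to it.
This contradiction proves 2.

For statement 3, take a quadruple of the stated kind.
Suppose that it is reducible or that $M_s=I$.
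Then it has an irreducible subquotient on which $M_s=I$.
This subquotient is generated by $M_0$ and $M_1$, each of which satisfies a quadratic equation, so its dimension is at most two.
Take the determinant of the product relation on it.
In dimension one we get $m_k\equiv\pm\xi_1$ or $m_k\equiv\frac12\pm\xi_0$ modulo $\Z$.
In dimension two we get $m_k+m_l\in\Z$ with $k\ne l$.
All these cases are excluded.
So the quadruple is irreducible and $M_s\ne I$, and stability is automatic.

At $0,1,\infty$, distinct exponents do not differ by integers.
Hence the logarithmic extension of the flat bundle and its parabolic structure exist and are unique there.
The same holds at $s$ if $\theta\notin\Z$.
If $\theta\in\Z$, then $M_s$ is a transvection.
For $\theta=0$ the extension is Deligne's.
For $\theta\ne0$ it is given by a Levelt filtration with one proper term, a line or a hyperplane according to the sign of $\theta$.
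This term must be the image or the kernel of $M_s-I$, respectively, so again the extension exists and is unique.
In every case the residue has rank one and determines $l_s$.
The Fuchs relation gives $\deg\cV=-n$, and Theorem \ref{main} completes the proof.
\qed

\begin{rem}
For $n\ge2$, the hypothesis of statement {\rm 2} cannot be replaced by that of statement {\rm 3}.
Let $\xi_0=\xi_1=0$ and let the $m_k$ be generic.
Take each $E_k$ to be a sum of two line bundles, exchanged by $\sigma_0$ for $k=0$ and by $\sigma_1$ for $k=2n$.
Make the first $n$ modifications in one summand and the last $n$ in the other.
Since $\phi=0$, \eqref{pencil} and \eqref{KZ} give a direct sum of two fixed connections in the variables $w/\rho$ and $w\rho$.
This family is therefore a solution in $\cE$.
It misses $\cE^\circ$, because $E_2\simeq\cO(2)\oplus\cO$ for all $s$.
\end{rem}

\end{document}
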